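\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\RSS}{\operatorname{RSS}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hm}{\widehat m}
\newcommand{\hR}{\widehat R}

\title{A Short Proof of the Consistency Rates of\\ High-Dimensional Random Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random forests choose their splits greedily from the responses, which makes their risk hard to bound. Chi, Vossler, Fan and Lv obtained consistency rates in high dimensions under a sufficient impurity decrease condition, through a long bias-variance analysis. We give a short, self-contained proof of their theorem. Each level of a CART tree is a least squares fit over the refinements of the previous level. The prediction risk therefore contracts from level to level, up to one uniform deviation that is bounded by symmetrization. No impurity decrease or cell mean has to be estimated. The resulting finite-sample bound is stronger than the original one and needs no assumption on the density of the features.
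\end{abstract}

\section{Introduction}\label{sec:intro}

The random forests algorithm \cite{Breiman} averages regression trees in which every split is the best one among a random subset of the features. It is widely used when the features outnumber the observations. Its theory is delicate because the same responses determine both the cells and the values fitted on them.

Consistency with the CART criterion was proved for additive models in \cite{SBV}, and for high-dimensional additive models in \cite{KT}. Rates for binary features appear in \cite{SZ}. Chi, Vossler, Fan and Lv \cite{CVFL} introduced the sufficient impurity decrease (SID) condition, under which they obtained polynomial rates with column subsampling, heavy-tailed noise and polynomially many features. Their proof rests on three auxiliary theorems and seven lemmas. It moves the cells to a grid, regrows the tree below small cells, and compares sample and population impurity decreases. The simplest later analysis that we know is that of Mazumder and Wang \cite{MW}, for one tree with bounded noise and no column subsampling. It also separates bias from variance and compares the two impurity decreases uniformly over rectangles.

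We show that neither this separation nor this comparison is needed. A whole level of the tree is an empirical risk minimizer, and SID says that the class over which it minimizes contains a good function. The usual three-step inequality for empirical risk minimizers then gives a recursion for the prediction risk itself. Its error term involves only averages over the entire sample. We never divide by the size of a cell, so small and empty cells need no separate treatment. Table~\ref{tab} compares the three proofs.

\begin{table}[h]
\centering
\caption{Proofs of consistency rates under SID}\label{tab}
\smallskip
\begin{tabular}{|l|p{2.2cm}|l|p{1.5cm}|p{4.3cm}|}
\hline
 & Column subsampling & Noise & Density bounds & Quantities estimated\\
\hline
This paper & Yes & 8 moments & No & The squared loss\\
\hline
\cite{CVFL} & Yes & Many moments & Yes & Impurity decreases, cell means, cell counts\\
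\hline
\cite{MW} & No & Bounded & Yes & Impurity decreases, cell means, cell counts\\
\hline
\end{tabular}
\end{table}

Section~\ref{sec:rf} describes the algorithm and the plan of the proof. Section~\ref{sec:main} states the results and relates them to earlier work. Sections~\ref{sec:approx} and~\ref{sec:stat} give the two lemmas that we need, and Section~\ref{sec:disc} discusses limitations. The appendices contain all proofs, which use no outside result beyond elementary probability.

\subsection{Notation}
We write $\mu$ for the law of the feature vector $X$ and $\|\xi\|_q=(\E|\xi|^q)^{1/q}$. Averages over empty sets, and conditional moments given null events, are set to zero.

\section{Random forests}\label{sec:rf}

\subsection{Model setting and the algorithm}
The data $\mathcal X_n=\{(x_i,y_i)\}_{i=1}^n$ satisfy
\[
y_i=m(x_i)+\varepsilon_i .
\]
Here $m$ is measurable, $X,x_1,\dots,x_n$ are i.i.d.\ in $[0,1]^p$, and the errors $\varepsilon_i$ are i.i.d.\ and independent of them.

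A \emph{split} $(j,z)\in\{1,\dots,p\}\times[0,1]$ divides a set $t$ into the daughters $t'=\{u\in t:u_j<z\}$ and $t''=t\setminus t'$, either of which may be empty. A \emph{level-$l$ partition} arises from $[0,1]^p$ by $l$ rounds, in each of which every current set is split once. Its $2^l$ members are called \emph{cells}.

Fix $0<b\le1$ and $0<\gamma_0\le1$. Let $a\subset\{1,\dots,n\}$ be a subsample of size $N=\lceil bn\rceil$, chosen independently of the data. The tree on $a$ starts from $\cP_0=\{[0,1]^p\}$. To obtain $\cP_l$, each $t\in\cP_{l-1}$ receives a fresh, uniformly random set $\Theta_t$ of $\lceil\gamma_0p\rceil$ features and is split by the CART criterion below. On each $t\in\cP_l$, the tree estimate $\hm_{l,a}$ equals the mean $\bar y_t$ of the responses $y_i$ with $i\in a$ and $x_i\in t$. For a collection $A$ of $B$ such subsamples, the forest estimate is
\[
\hm^{\rm RF}_{k,A}(X)=\frac1B\sum_{a\in A}\E\big(\hm_{k,a}(X)\mid X,\mathcal X_n\big),
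\]
where the conditional expectation averages over the randomization of the tree.

\subsection{The CART criterion}
For a split $(j,z)$ of $t$, let
\[
\RSS_t(j,z)=\sum_{i\in a:\,x_i\in t'}(y_i-\bar y_{t'})^2+\sum_{i\in a:\,x_i\in t''}(y_i-\bar y_{t''})^2 .
\]
CART picks $(\widehat j,\widehat z)$ by minimizing this quantity over $j\in\Theta_t$ and over the values $z=x_{ij}$ observed in $t$. Ties are broken at random, and a cell with at most one observation is split at random. We use only the property
\begin{equation}\label{cart}
\RSS_t(\widehat j,\widehat z)\le \RSS_t(j,z)\qquad\text{for all } j\in\Theta_t,\ z\in[0,1].
\end{equation}
It holds because every threshold divides the observations in $t$ into the same two groups as some observed value does. With at most one observation, both sides vanish. A split that leaves all observations on one side is never better than any other split, so \eqref{cart} is unaffected by avoiding such splits when possible.

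\subsection{Roadmap of the analysis}\label{sec:road}
Consider one subsample, relabel it as $a=\{1,\dots,N\}$, and write $\hm_l=\hm_{l,a}$. Define the risk and its sample version by
\[
R(f)=\int(m-f)^2\,d\mu,\qquad
\hR(f)=\frac1N\sum_{i=1}^N\big\{f(x_i)^2-2y_if(x_i)\big\}+\int m^2\,d\mu .
\]
Thus $\hR(f)$ is the training error $N^{-1}\sum_i(y_i-f(x_i))^2$ plus a term that does not depend on $f$.

Suppose that $|m|\le M_0$, and put $M=M_0+\max_{i\le N}|\varepsilon_i|$, so that $|y_i|\le M$. Let $\cF_l$ be the class of functions with values in $[-1,1]$ that are constant on the cells of some level-$l$ partition. The only sampling error in the proof is\footnote{Approximating thresholds from below shows that suprema over $\cF_l$, and over splits, can be restricted to rational thresholds and values. They are therefore measurable.}
\[
D_l=\sup_{f\in M\cF_l}|\hR(f)-R(f)|,\qquad M\cF_l=\{Mg:g\in\cF_l\}.
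\]
Lemma~\ref{lem:step} shows that each level contracts the expected risk up to $2\,\E D_l$, and Lemma~\ref{lem:dev} bounds $\E D_l$. Iterating gives the rate.

\section{Main results}\label{sec:main}

\subsection{Definitions and conditions}
For a cell $t$ and a split $(j,z)$ with daughters $t',t''$, let
\[
V(t)=\Var(m(X)\mid X\in t),\qquad
W_t(j,z)=\mu(t'\mid t)\,V(t')+\mu(t''\mid t)\,V(t'').
\]
By the law of total variance, $V(t)-W_t(j,z)$ is nonnegative and equals the impurity decrease denoted by $(II)$ in \cite{CVFL}. The four conditions of that paper are as follows.

\begin{condition}[SID]\label{c:sid}
For some $\alpha_1\ge1$, every cell $t$ satisfies $V(t)\le\alpha_1\sup_{j,z}\{V(t)-W_t(j,z)\}$.
\end{condition}

\begin{condition}\label{c:dens}
The law $\mu$ has a density that lies between two positive constants.
\end{condition}

\begin{condition}\label{c:noise}
We have $p=O(n^{K_0})$ for some $K_0>0$. The error $\varepsilon_1$ is symmetric about zero, and $\|\varepsilon_1\|_q<\infty$ for a sufficiently large $q$.
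\end{condition}

\begin{condition}\label{c:bdd}
For some $M_0>0$, $|m|\le M_0$ on $[0,1]^p$.
\end{condition}

We will not use Condition~\ref{c:dens}, and $q=8$ will suffice in Condition~\ref{c:noise}.

\subsection{Convergence rates}
The following is Theorem~1 of \cite{CVFL}. Its two assertions there correspond to $A=\{a\}$ and to general $A$.

\begin{theorem}\label{thm:main}
Suppose that Conditions~\ref{c:sid}--\ref{c:bdd} hold. Fix $b,\gamma_0\in(0,1]$, $\alpha_2>1$, $0<\eta<1/8$, $0<c<1/4$ and $2\eta<\delta<1/4$, and let $N=\lceil bn\rceil$. There is a constant $C$ such that, for all large $n$, every $A$ and every $1\le k\le c\log_2N$,
\begin{equation}\label{target}
\E\big(m(X)-\hm^{\rm RF}_{k,A}(X)\big)^2\le
C\Big\{\alpha_1N^{-\eta}+\Big(1-\frac{\gamma_0}{\alpha_1\alpha_2}\Big)^k+N^{-\delta+c}\Big\}.
\end{equation}
\end{theorem}

We deduce it from a bound that is valid for all $n$, $p$ and $k$.

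\begin{theorem}\label{thm:finite}
Suppose that Conditions~\ref{c:sid} and~\ref{c:bdd} hold, and that $\varepsilon_1$ is symmetric with $\|\varepsilon_1\|_q<\infty$ for some $q\ge2$. Then
\begin{equation}\label{finite}
\E\big(m(X)-\hm^{\rm RF}_{k,A}(X)\big)^2\le \E R(\hm_k)\le
\Big(1-\frac{\gamma_0}{\alpha_1}\Big)^k\Var(m(X))+72\,r_k,
\end{equation}
where
\[
r_k=\big(M_0+N^{1/q}\|\varepsilon_1\|_q\big)^2\sqrt{\frac{2^k\ln(2p(N+1))}{N}} .
\]
\end{theorem}

In the setting of Theorem~\ref{thm:main} with $q=8$, we have $r_k=O(N^{-1/4+c/2}\sqrt{\ln N})$. This is smaller than both $N^{-\eta}$ and $N^{-\delta+c}$. Either remainder term in \eqref{target} can therefore be deleted, and $\alpha_2$ can be replaced by $1$. Deeper trees are also covered: for any $c<1$ and polynomially growing $p$, we have $r_k\to0$ uniformly over $k\le c\log_2N$ once $q>4/(1-c)$.

The separate bias and variance bounds in Corollary~1 of \cite{CVFL} are consequences of the same argument. Let $m_k^*$ equal $\E(m(X)\mid X\in t)$ on each $t\in\cP_k$.

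\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{thm:finite}, the squared bias $\E R(m_k^*)$ is at most the right-hand side of \eqref{finite}, and the estimation variance $\E\int(\hm_k-m_k^*)^2\,d\mu$ is at most $18\,r_k$.
\end{corollary}

\subsection{Related works}
The SID condition, and the population calculation that turns it into the factor $1-\gamma_0/\alpha_1$, are due to \cite{CVFL}. Their grid method is extended to other tree algorithms in \cite{BHMM}. The analysis in \cite{MW} yields a stochastic term of order $2^kk\log(np)/n$ in its setting, which is sharper than ours. Sharper concentration bounds for impurity decreases and cell means, for sub-Gaussian responses and without density assumptions, are given in \cite{XCT}. The analyses of \cite{CVFL,BHMM,MW} all show that the sample split has a nearly optimal population impurity decrease, and then bound the error of the leaf means separately. Inequality \eqref{erm} below replaces both steps.

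The closest method is that of Klusowski and Tian \cite{KT}. They view a CART split as the least squares fit of a stump, run a recursion on the \emph{training} error, and pass to the prediction risk through an oracle inequality. Since SID is a population condition, we instead pass between the two risks at every level. Population recursions over levels, with slow rates of a form similar to ours, also appear in \cite{SZ} for binary features.

The remaining tools are classical. The inequality for empirical risk minimizers goes back to Vapnik and Chervonenkis; see \cite[Chapter~8]{DGL}. Uniform laws obtained by counting tree partitions are developed in \cite{LN,Nobel}, and the symmetrization and maximal inequality that we reprove can be found in \cite{BBL}. Perturbing a population iteration by a uniform sampling error is familiar from boosting \cite{ZY} and the EM algorithm \cite{BWY}. Our contribution is the observation that these tools, applied level by level, prove Theorem~\ref{thm:main} in full.

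\section{Approximation by one level of splits}\label{sec:approx}

The first lemma contains everything that depends on CART, SID and column subsampling.

\begin{lemma}\label{lem:step}
Under the assumptions of Theorem~\ref{thm:finite}, $\E R(\hm_0)\le\Var(m(X))+2\,\E D_0$, and for $l\ge1$,
\[
\E R(\hm_l)\le\Big(1-\frac{\gamma_0}{\alpha_1}\Big)\E R(\hm_{l-1})+2\,\E D_l .
\]
\end{lemma}

The proof compares $\hm_l$ with the best population refinement of the \emph{sample} partition $\cP_{l-1}$. That refinement depends on the data, which is harmless because $D_l$ is a supremum over all trees.

\section{Upper bound for the statistical error}\label{sec:stat}

The second lemma does not involve the algorithm.

\begin{lemma}\label{lem:dev}
Under the assumptions of Theorem~\ref{thm:finite}, $\E D_l\le9\,r_l$ for every $l\ge0$.
\end{lemma}

Heavy tails need no truncation. Conditionally on their absolute values, symmetric errors are still independent and centered, and they are bounded.

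\section{Discussions}\label{sec:disc}

The rates of \cite{CVFL} follow from one least squares inequality per level and one uniform law of large numbers. The argument has two limitations. Its stochastic term has the order of $\sqrt{2^k/N}$ rather than $2^k/N$, so it does not recover the faster single-tree rate of \cite{MW} for bounded noise. Also, as in \cite{CVFL}, the forest is reduced to one randomized tree by Jensen's inequality. The bound therefore shows no variance reduction from averaging and says nothing about fully grown trees.

\appendix

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}
Apply Theorem~\ref{thm:finite} with $q=8$. The first term of its bound is at most $M_0^2(1-\gamma_0/(\alpha_1\alpha_2))^k$. Since $2^k\le N^c$ and $\ln p=O(\ln N)$, the second is $O(N^{1/4+c/2-1/2}\sqrt{\ln N})$. This is $O(N^{-\delta+c})$ because $\delta<1/4$. The constants do not depend on $k$, $A$ or $\alpha_1$. \qed

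\subsection{Proof of Theorem~\ref{thm:finite}}
The forest is an average of randomized trees, each grown on $N$ i.i.d.\ observations and each with expected risk $\E R(\hm_k)$. Jensen's inequality gives the first inequality in \eqref{finite}. Iterating Lemma~\ref{lem:step} gives
\[
\E R(\hm_k)\le\Big(1-\frac{\gamma_0}{\alpha_1}\Big)^k\Var(m(X))+2\sum_{l=0}^k\E D_l .
\]
By Lemma~\ref{lem:dev}, the last term is at most $18\,r_k\sum_{l=0}^k2^{(l-k)/2}\le72\,r_k$. \qed

\section{Proofs of the two lemmas and the corollary}

\subsection{Proof of Lemma~\ref{lem:step}}
For $l\ge1$, let $\cG_l$ consist of the functions obtained by splitting each $t\in\cP_{l-1}$ once, along a feature in $\Theta_t$, and assigning values in $[-M,M]$ to the daughters. Let $\cG_0$ consist of the constants in $[-M,M]$. Both $\hm_l$ and the members of $\cG_l$ lie in $M\cF_l$.

Sample means minimize squared error on each cell. Together with \eqref{cart}, summed over $t\in\cP_{l-1}$ when $l\ge1$, this shows that $\hR(\hm_l)\le\hR(g)$ for every $g\in\cG_l$. Hence
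\begin{equation}\label{erm}
R(\hm_l)\le\hR(\hm_l)+D_l\le\inf_{g\in\cG_l}\hR(g)+D_l\le\inf_{g\in\cG_l}R(g)+2D_l .
\end{equation}
For $l=0$, the last infimum is $\Var(m(X))$, which proves the first claim.

Let $l\ge1$. Every split of a cell $t$ has $W_t(j,z)\le V(t)$. By Condition~\ref{c:sid}, some feature $j(t)$, depending only on $t$, has $\inf_zW_t(j(t),z)\le(1-1/\alpha_1)V(t)$. Assigning to each daughter its population mean, which lies in $[-M,M]$, we get
\[
\inf_{g\in\cG_l}R(g)\le\sum_{t\in\cP_{l-1}}\mu(t)\inf_{j\in\Theta_t,\,z}W_t(j,z)
\le\sum_{t\in\cP_{l-1}}\mu(t)V(t)\Big(1-\frac{\mathbf 1\{j(t)\in\Theta_t\}}{\alpha_1}\Big).
\]
Given the data and the tree up to level $l-1$, each event $\{j(t)\in\Theta_t\}$ has probability $\lceil\gamma_0p\rceil/p\ge\gamma_0$. Moreover, $\sum_t\mu(t)V(t)\le R(\hm_{l-1})$, because $\hm_{l-1}$ is constant on each $t\in\cP_{l-1}$. Taking expectations in \eqref{erm} completes the proof. \qed

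\subsection{Proof of Lemma~\ref{lem:dev}}
Put $L=2^l\ln(2p(N+1))$. We first show that, for any independent pairs $(x_i,w_i)$ with $|w_i|\le1$, not necessarily identically distributed,
\begin{equation}\label{vc}
Z(w)=\sup_{g\in\cF_l}\Big|\sum_{i=1}^N\big\{w_ig(x_i)-\E[w_ig(x_i)]\big\}\Big|
\qquad\text{satisfies}\qquad \E Z(w)\le2\sqrt{2NL}.
\end{equation}
Since $\cF_l=-\cF_l$, the absolute value can be dropped. Let $(x_i',w_i')$ be independent copies of the pairs, and let $\sigma_i$ be independent uniform signs. By Jensen's inequality and the symmetry of the differences,
\[
\E Z(w)\le\E\sup_{g\in\cF_l}\sum_i\sigma_i\{w_ig(x_i)-w_i'g(x_i')\}\le2\,\E S,
\qquad S=\sup_{g\in\cF_l}\sum_i\sigma_iw_ig(x_i).
\]
Now fix the pairs. The sum defining $S$ is linear in the leaf values of $g$, so we may restrict these values to $\pm1$. Each of the $2^l-1$ splits divides the points of its cell in at most $p(N+1)$ ways, and there are $2^{2^l}$ choices of leaf signs. Thus $S$ is a maximum of at most $e^L$ sums. For $\lambda>0$, with $\E_\sigma$ the expectation over the signs,
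\[
e^{\lambda\E_\sigma S}\le\E_\sigma e^{\lambda S}\le e^L(\cosh\lambda)^N\le e^{L+N\lambda^2/2}.
\]
Taking $\lambda=\sqrt{2L/N}$ gives $\E_\sigma S\le\sqrt{2NL}$, which proves \eqref{vc}.

Next, condition on $|\varepsilon_1|,\dots,|\varepsilon_N|$, and write $\E'$ for the conditional expectation. Then $M$ is a constant and the pairs $(x_i,y_i)$ are independent. Each $x_i$ has law $\mu$, and $\E'[y_ig(x_i)]=\int mg\,d\mu$ by the symmetry of $\varepsilon_i$. For $g\in\cF_l$ we therefore have
\[
\hR(Mg)-R(Mg)=\frac{M^2}{N}\sum_i\big\{g(x_i)^2-\E'[g(x_i)^2]\big\}
-\frac{2M}{N}\sum_i\big\{y_ig(x_i)-\E'[y_ig(x_i)]\big\}.
\]
Since $g^2\in\cF_l$, we can apply \eqref{vc} conditionally to the first sum with $w_i=1$, and to the second with $w_i=y_i/M$. This gives
\[
\E'D_l\le\frac{3M^2}{N}\cdot2\sqrt{2NL}\le9M^2\sqrt{L/N}.
\]
Finally, $\max_i|\varepsilon_i|^q\le\sum_i|\varepsilon_i|^q$ implies $\|M\|_2\le\|M\|_q\le M_0+N^{1/q}\|\varepsilon_1\|_q$. Taking expectations yields $\E D_l\le9\,r_l$. \qed

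\begin{remark}
Symmetry can be weakened to $\E\varepsilon_1=0$. Condition on the errors themselves instead of their absolute values. The identity for $\hR(Mg)-R(Mg)$ then gains the term $-2M\bar\varepsilon\int g\,d\mu$, where $\bar\varepsilon=N^{-1}\sum_i\varepsilon_i$. By the Cauchy--Schwarz inequality, $\E(2M|\bar\varepsilon|)\le2\,\E M^2/\sqrt N\le2\,r_l$. So Lemma~\ref{lem:dev} holds with $11$ in place of $9$. Lemma~\ref{lem:step} does not use symmetry.
\end{remark}

\subsection{Proof of Corollary~\ref{cor}}
Since $m_k^*$ is the $L^2(\mu)$ projection of $m$ onto the functions that are constant on the cells of $\cP_k$,
\[
R(\hm_k)=R(m_k^*)+\int(\hm_k-m_k^*)^2\,d\mu .
\]
The bias bound now follows from Theorem~\ref{thm:finite}. Also $\hR(\hm_k)\le\hR(m_k^*)$, and both functions lie in $M\cF_k$. As in \eqref{erm}, we get $R(\hm_k)-R(m_k^*)\le2D_k$, and Lemma~\ref{lem:dev} gives the variance bound. \qed

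\end{document}
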